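# Utility Design for Distributed Submodular Maximization: The Optimal Price of Anarchy on Every Information Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Designed utility functions yield distributed algorithms whose guarantees rival centralized ones, provided that agents observe each other's decisions. This manuscript determines what can be guaranteed when an arbitrary directed graph prescribes who observes whom and the welfare is any monotone submodular function. We characterize exactly the best price of anarchy over all local utility functions. It lies between $1/(\kappa+1)$ and $1/\kappa$ for a single graph parameter $\kappa$, and the marginal contribution mechanism achieves the lower bound. We then prove that a guarantee of $\rho$ is possible only if about $\rho n/3$ of the $n$ agents all observe a common group of the same size. Consequently, on almost every graph the optimal price of anarchy is $\Theta(\log n/n)$, within a logarithmic factor of what agents achieve by observing nothing. If only $d$ links per agent fail at random, it is $\Theta(\log d/d)$. Welfare functions that are additive over resources behave differently: their guarantee is set by the independence number.

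## I. Introduction

A central goal in the control of multiagent systems is to obtain good collective behavior from decision rules that use only local information. The game theoretic approach assigns each agent a utility function and measures the outcome by the price of anarchy. For welfare functions that are additive over resources, Paccagnan, Chandan and Marden [1] showed how to optimize this metric. Paccagnan and Marden [2] specialized the method to submodular and covering problems, and found that it competes with centralized approximation algorithms. In both works, an agent knows how many others use each of its resources.

In a networked system, an agent sees only some of the others. Gharesifard and Smith [3] modeled this by an information graph and studied the greedy algorithm for general submodular welfare. Grimsman et al. [4], [5] related performance to the independence number $\alpha$ of the graph and to its fractional relaxation $\alpha^*$; see also the survey [6]. On acyclic graphs, the greedy algorithm guarantees $1/(\alpha^*+1)$, and no deterministic rule guarantees more than $1/\alpha$. On a typical graph these bounds are of order $\log n/n$ and $1/\log n$, so they do not say whether the information is useful. For resource-additive welfare, [7], [8] extend the linear programs of [1] to networks. Two questions remain:

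i) What is the best guarantee that *any* local utility design offers on a given information graph?

ii) What must the graph contain for this guarantee to be good?

**Contributions.**

1. We characterize the optimal price of anarchy exactly, for every graph and every curvature bound (Theorem 1). We show that one parameter $\kappa$ governs it, and that the marginal contribution mechanism is optimal up to a factor $1+1/\kappa$ (Theorem 2).
2. We prove that information is useful only if many agents observe the *same* large group (Theorem 3). This determines the optimal price of anarchy of random networks up to constant factors, from a bounded number of failed links per agent up to half of all links (Corollary 1). It can be $O(\log n/n)$ even when $\alpha=1$.
3. For the concave resource-additive problems of [2], we show that the optimal price of anarchy is $\Theta(1/\alpha)$ on every graph (Theorem 4).
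4. We extend the impossibility results to randomized rules (Theorem 5). For explicit graphs, we also extend them to agents who know the entire welfare function (Theorem 6).

**Organization.** Section II presents the model. Sections III and IV address questions i) and ii). Section V treats resource-additive welfare, and Section VI treats stronger agents. All proofs are in the Appendix.

**Notation.** Let $[n]=\{1,\dots,n\}$, $S+i=S\cup\{i\}$, and $z(S)=\sum_{i\in S}z_i$. For a set function $g$, write $g(i)=g(\{i\})$ and $g(i\mid S)=g(S+i)-g(S)$. A *polymatroid* is a non-decreasing submodular set function with $g(\emptyset)=0$.

## II. Problem formulation and performance metrics

### A. Problem formulation

Let $N=[n]$ be a set of agents. An *information graph* $D$ specifies for each agent $i$ the set $N_i\subseteq N\setminus\{i\}$ of agents that it observes. The graph is *symmetric* if observation is always mutual. It is *acyclic* if the agents can be ordered so that each observes only predecessors.

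Agent $i$ has a finite nonempty action set $\mathcal A_i\subset\{i\}\times\mathbb N$, where the second coordinate is the action's name. The welfare $W$ is a polymatroid on $\bigcup_i\mathcal A_i$. For an allocation $a=(a_1,\dots,a_n)$, write $a_S=\{a_i:i\in S\}$ and $W(a)=W(a_N)$. An allocation of maximum welfare is denoted $a^{\rm opt}$, and we assume $W(a^{\rm opt})>0$.

The welfare has *curvature* at most $c\in(0,1]$ if $W(x\mid X)\ge(1-c)W(x)$ whenever $x\notin X$ [9]. The choice $c=1$ imposes no restriction.

### B. Local mechanisms and the price of anarchy

**Definition 1.** A *local mechanism* $U$ for $D$ assigns agent $i$ a utility $U_i(a)$ that is an arbitrary function of $i$, $\mathcal A_i$, $a_i$, $a_{N_i}$, and the values of $W$ on subsets of $\mathcal A_i\cup a_{N_i}$.

Thus an agent can evaluate every combination of its own actions and the actions it observes. The mechanism may be tailored to the entire graph, and need not be additive, anonymous or efficiently computable.

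An allocation $a$ is a pure Nash equilibrium if $U_i(a)\ge U_i(x,a_{-i})$ for all $i$ and all $x\in\mathcal A_i$. Define

$$
{\rm PoA}(U,D,c)=\inf\frac{W(a^{\rm ne})}{W(a^{\rm opt})},\qquad
{\rm PoA}^\star(D,c)=\sup_U{\rm PoA}(U,D,c).
$$

The infimum ranges over all instances of curvature at most $c$ and all their pure Nash equilibria $a^{\rm ne}$. The supremum ranges over all local mechanisms.

On graphs with cycles, pure equilibria need not exist. Our guarantees also hold in expectation for coarse correlated equilibria, which always exist. These are the distributions over allocations that satisfy the equilibrium inequalities in expectation. Conversely, each of our upper bounds on the price of anarchy exhibits a pure equilibrium.

On acyclic graphs, Definition 1 includes every deterministic sequential rule based on the same information: give utility one to the prescribed action and zero to the others.

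### C. The marginal contribution mechanism

The *marginal contribution* mechanism is $U_i^{\rm mc}(a)=W(a_i\mid a_{N_i})$. On an acyclic graph, its pure equilibria are the outcomes of the greedy algorithm of [3], [4].

The independence number $\alpha(D)$ is the size of a largest set of agents none of whom observes another. A *chain* is a set of agents that can be ordered so that each observes all its predecessors. Let $\alpha^*(D)$ be the minimum total weight of a fractional cover of $N$ by chains. On symmetric and acyclic graphs the chains are the cliques, and $\alpha^*$ is the fractional independence number used in [4].

## III. The optimal price of anarchy on an arbitrary graph

The first result says that the only obstacle to efficiency is a good allocation and a bad allocation that no agent can tell apart. Let $\mathcal P_c$ be the polyhedral cone of polymatroids of curvature at most $c$ on the $2n$ symbols $x_1,\dots,x_n,y_1,\dots,y_n$. Consider the conditions

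$$
h(x_S+y_i)=h(x_S+x_i)\qquad\text{for all } i\in N,\ S\subseteq N_i. \tag{1}
$$

**Theorem 1 (Optimal local mechanisms).** *For every $D$ and $c$, we have ${\rm PoA}^\star(D,c)=1/W^\star$, where $W^\star$ is the value of the linear program*

$$
W^\star=\max\{h(y_N):\ h\in\mathcal P_c,\ h(x_N)\le1,\ h\text{ satisfies (1)}\}. \tag{2}
$$

*If $\theta_{i,S}$ are optimal dual multipliers of (1), an optimal mechanism is*

$$
U_i(a)=\sum_{S\subseteq N_i}\theta_{i,S}\,W(a_S+a_i). \tag{3}
$$

Pairing utilities with worst-case instances by duality follows [1], and the guarantee is a smoothness inequality in the sense of [10]. Here the optimization covers all local mechanisms and all monotone submodular welfare functions.

The next parameter measures how much agents can overestimate their joint contribution because of what they do not see.

**Definition 2.** The *overcounting number* of $D$ is

$$
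\kappa(D)=\max\Big\{\sum_{i\in N}g(i\mid N_i):\ g\text{ is a polymatroid on }N,\ g(N)=1\Big\}.
$$

**Theorem 2 (PoA and overcounting).** *For every $D$ and $c$, with $\kappa=\kappa(D)$,*

$$
1-c+\frac{c^2}{\kappa+c}\ \le\ {\rm PoA}(U^{\rm mc},D,c)\ \le\ {\rm PoA}^\star(D,c)\ \le\ 1-c+\frac c\kappa .
$$

*In particular, for $c=1$ both prices of anarchy lie between $1/(\kappa+1)$ and $1/\kappa$.*

The ratio of the two outer expressions is $1+c/\kappa$. With full information $\kappa=1$, and design matters: for $c=1$ it raises the guarantee from $1/2$ [11] to $1-1/e$ [12]. As $\kappa$ grows, the possible advantage over marginal contribution vanishes.

Agents who observe nothing and maximize $W(a_i)$ already obtain $1-c$. For fixed $c$, Theorem 2 therefore says that an information graph adds $\Theta(1/\kappa)$ to this baseline.

### A. Comparison with existing results

**Proposition 1.** *Every graph satisfies $\alpha\le\kappa\le\alpha^*$. For every $k\ge1$, there is an acyclic graph on $5^k$ agents with $\kappa=2^k$ and $\alpha^*\ge(5/2)^k$.*

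Theorem 2 thus recovers both the guarantee $1/(\alpha^*+1)$ and the ceiling $1/\alpha$, and improves the former by a polynomial factor on some graphs. In particular, $1/\alpha^*$ is not in general an upper bound on the efficiency of the greedy algorithm. The next section shows that the ceiling $1/\alpha$ can be too optimistic by a factor of order $n/\log n$.

## IV. The case of graphs without large bicliques

Let $b(D)$ be the largest integer $b\ge0$ such that some $b$ agents all observe the same $b$ agents. A graph can be very dense while $b(D)$ is small.

**Theorem 3 (Efficiency requires common observations).** *For every $D$, there is a matroid rank function $g$ on $N$ with $g(N)\le3b(D)+1$ and $g(i\mid N_i)=1$ for all $i$. Consequently,*

$$
\kappa(D)\ge\frac{n}{3b(D)+1},\qquad
{\rm PoA}^\star(D,c)\le1-c+c\,\frac{3b(D)+1}{n}.
$$

In the resulting instance with $c=1$, every agent adds a full unit of welfare to everything it sees, yet all agents together produce at most $3b(D)+1$ units. A guarantee of $\rho$ therefore requires $b(D)\ge(\rho n-1)/3$.

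The bound is tight up to a constant factor. For disjoint symmetric cliques of even size $m$, we have $b=m/2$ and $\kappa=n/(2b)$.

**Remark 1.** Up to matroid duality, the rank function in Theorem 3 is a case of the truncated construction that Balcan and Harvey [13] introduced for lower bounds on learning. What is needed here is that it gives $g(i\mid N_i)=1$ on every graph, with no expansion assumption. We include a direct proof.

**Remark 2.** The parameter $\kappa$ is closely related to the Shannon-inequality bound for index coding [14]. Give receiver $i$ the side information $K_i=N\setminus(N_i+i)$. The function $X(S)=|S|+g(N\setminus S)$ is submodular and has increments in $[0,1]$. It also satisfies $X(N)=n$ and $X(K_i+i)=X(K_i)$. Hence that bound is at most $X(\emptyset)\le3b(D)+1$. On a uniformly random graph this is $O(\log n)$, while binary scalar linear codes need length $\Omega(n/\log n)$ [15].

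### A. Application: networks with failed links

Consider a team, such as the vehicles or caches in [2], in which all pairs are meant to communicate but some links are down. As always for the price of anarchy, we take the worst instance for the realized network.

**Corollary 1.** *There are absolute constants $d_0$ and $C$ such that the following hold with probability tending to one as $n\to\infty$.*

*i) Delete each link of the complete symmetric graph independently with probability $q=d/n$, where $d_0\le d\le n/2$. Let $D$ be the remaining graph, or any acyclic orientation of it. Then*

$$
\frac{d}{7\ln d}\le\kappa(D)\le\frac{Cd}{\ln d},\qquad
\alpha(D)\le2+\frac{2\ln n}{\ln(1/q)}.
$$

*In particular, ${\rm PoA}^\star(D,1)=\Theta(\log d/d)$.*

*ii) For each pair of agents, let a fair coin decide which one observes the other. Then $\alpha(D)=1$ and ${\rm PoA}^\star(D,1)=\Theta(\log n/n)$.*

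Suppose, for example, that one percent of the links fail. The best guarantee is then $\Theta(\log n/n)$, compared with $1/n$ when there are no links at all.

Bounded curvature does not remove the effect. Whenever $d\to\infty$, however slowly, Theorem 2 gives ${\rm PoA}^\star(D,c)\to1-c$. This is the guarantee of agents who observe nothing, whereas the centralized benchmark used in [2] is $1-c/e$.

## V. The case of resource-additive welfare

We now return to the welfare functions of [2]. Each action selects a subset of a finite set of resources $\mathcal R$, and

$$
W(X)=\sum_{r\in\mathcal R}w_r(|X|_r). \tag{4}
$$

Here $|X|_r$ counts the actions in $X$ that select $r$. Each $w_r$ is non-decreasing and concave, with $w_r(0)=0$. Covering problems have $w_r(j)=v_r\min(j,1)$.

**Theorem 4 (PoA for resource-additive welfare).** *On instances of the form (4), the marginal contribution mechanism guarantees $1/(2\alpha(D)+1)$ on every graph. It guarantees $1/(\alpha(D)+1)$ if $D$ is symmetric, if $D$ is acyclic, or if the instance is a covering problem. No local mechanism guarantees more than $1/\alpha(D)$, even on covering problems.*

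The last assertion is the known independent-set obstruction [4], [5], included for completeness. Table I combines Theorem 4 with Corollary 1.

**Table I.** Optimal price of anarchy for $c=1$. The constant $\varepsilon\in(0,1)$ is fixed.

| Information graph | Resource-additive welfare | General submodular welfare |
|---|---|---|
| Links fail with probability $d/n$, constant $d\ge d_0$ | $\Theta(1)$ | $\Theta(\log d/d)$ |
| Links fail with probability $n^{-\varepsilon}$ | $\Theta(1)$ | $\Theta(\log n/n^{1-\varepsilon})$ |
| Links fail with probability $1/2$ | $\Theta(1/\log n)$ | $\Theta(\log n/n)$ |
| Each link works in one random direction | $\Theta(1)$ | $\Theta(\log n/n)$ |
| No links | $1/n$ | $1/n$ |

With full information, both classes admit the guarantee $1-1/e$. With partial information, their optimal guarantees can differ by a factor of order $n/\log n$.

## VI. Randomization and common knowledge

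### A. Randomized rules

Let $D$ be acyclic. In a *randomized local rule*, agents act in an order compatible with $D$. Each uses the information in Definition 1 and a random seed, which may be shared. The rule's guarantee is the infimum over instances of $\mathbb E\,W(a)/W(a^{\rm opt})$.

**Theorem 5.** *No randomized local rule guarantees more than $1-c+2c/\sqrt{\kappa(D)}$ on instances of curvature at most $c$. There is a randomized local rule that observes no other agent and guarantees $1/(3\sqrt n+1)$ on all instances.*

Take $c=1$ and an acyclic orientation of a uniformly random graph. The best randomized guarantee then lies between $\Omega(1/\sqrt n)$ and $O(\sqrt{\log n/n})$. Randomization helps, but the observations are still worth at most a factor $O(\sqrt{\log n})$. The order $1/\sqrt n$ also arises in Fujii's Bayesian setting with a known correlated prior [16].

### B. Application: sensor selection with a commonly known objective

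Suppose that each agent selects one linear measurement of a uniformly random state in $\mathbb F_p^{3n}$, where $p$ is prime. The welfare is the dimension spanned by the selected measurements, which is their joint entropy in base $p$. This function is fixed and known to everyone. Utilities may depend arbitrarily on the agent's available measurement vectors, its choice, and the vectors it observes.

**Theorem 6.** *Suppose there are $v_1,\dots,v_n\in\mathbb F_p^r$ with $v_i\notin{\rm span}\{v_j:j\in N_i\}$ for all $i$. Then every such utility design has price of anarchy at most $r/n$. There is an infinite family of symmetric graphs, each with a suitable prime $p$, for which both $r$ and $\alpha$ are $n^{o(1)}$.*

On these graphs covering problems admit a guarantee of $n^{-o(1)}$, while entropy maximization admits only $n^{-1+o(1)}$. The graphs are due to Frankl and Wilson [17]. Similar low-rank representations were used for index coding by Lubetzky and Stav [18].

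## VII. Conclusions and Remarks

We characterized the best guarantee of local utility design on every information graph. For general submodular welfare it is governed by $\kappa$, and marginal contribution is asymptotically optimal as $\kappa$ grows. A good guarantee requires large groups of agents with common observations. High density and a small independence number do not provide this.

Some questions remain. The programs defining $W^\star$ and $\kappa$ have exponential size, and we give no efficient way to evaluate them on a general graph. The bounds for randomized rules on random graphs differ by a factor $\sqrt{\log n}$. Finally, Corollary 1 concerns local mechanisms, and we do not know whether it persists when the whole welfare function is common knowledge.

## Appendix: Proofs

### Two lemmas

**Lemma 1.** *Let $h\in\mathcal P_c$ satisfy (1) and $h(y_N)>0$. For every local mechanism, the symbols can be named so that $(x_1,\dots,x_n)$ is a pure Nash equilibrium of the instance with $\mathcal A_i=\{x_i,y_i\}$ and $W=h$. Hence ${\rm PoA}^\star(D,c)\le h(x_N)/h(y_N)$.*

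*Proof.* Give $x_i$ and $y_i$ distinct names $p_i,p_i'\in[n+1]$. By (1), the restriction of $h$ to $x_{N_i}\cup\{x_i,y_i\}$ is invariant under exchanging $x_i$ and $y_i$. Suppose that the observed agents play $x_{N_i}$ and that agent $i$'s actions are named $s$ and $t$. The utility of the action named $s$ is then a number $u_i(s,t;p_{N_i})$. It depends neither on which of the two actions is $x_i$ nor on the names $p_j'$ for $j\ne i$.

Call $s$ *last* for $(i,p_{N_i})$ if $u_i(s,t;p_{N_i})<u_i(t,s;p_{N_i})$ for every $t\ne s$ in $[n+1]$. At most one name is last.

Draw $p$ uniformly from $[n+1]^n$. Since $i\notin N_i$, the name $p_i$ is last with probability at most $1/(n+1)$. Some $p$ therefore has no last name. For each $i$, choose $p_i'\neq p_i$ with $u_i(p_i,p_i';p_{N_i})\ge u_i(p_i',p_i;p_{N_i})$. These are the equilibrium conditions. ∎

**Lemma 2.** *There are $z\in\mathbb R^n_{\ge0}$ and a polymatroid $\hat g$ on $N$ such that $z(N)=\kappa$, $\hat g(N)\le1$, and $\hat g(i\mid S)=z_i$ for all $i$ and all $S\subseteq N_i$.*

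*Proof.* Let $g$ attain the maximum in Definition 2. Set $z_i=g(i\mid N_i)$ and take the standard convolution

$$
\hat g(S)=\min_{T\subseteq S}\{g(T)+z(S)-z(T)\}.
$$

Clearly $\hat g(\emptyset)=0$ and $\hat g(N)\le1$. If $T,T'$ are minimizers for $S,S'$, using $T\cup T'$ for $S\cup S'$ and $T\cap T'$ for $S\cap S'$ proves submodularity. If $T$ is a minimizer for $S+i$, using $T\setminus\{i\}$ for $S$ proves monotonicity.

Let $S\subseteq N_i$. Reusing a minimizer for $S$ gives $\hat g(S+i)\le\hat g(S)+z_i$. For the reverse inequality, let $T$ be a minimizer for $S+i$. If $i\notin T$, it is immediate. If $i\in T$, it follows from $g(T)\ge g(T\setminus\{i\})+z_i$, which holds because $T\setminus\{i\}\subseteq N_i$. ∎

### Proof of Theorem 1

The function $h(X)=|X|/n$ is feasible in (2). Every feasible $h$ satisfies $h(y_N)\le\sum_ih(y_i)=\sum_ih(x_i)\le n$. Thus $1\le W^\star\le n$, and Lemma 1 gives ${\rm PoA}^\star\le1/W^\star$.

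By linear programming duality over the cone $\mathcal P_c$, there are real numbers $\theta_{i,S}$ such that every $h\in\mathcal P_c$ satisfies

$$
h(y_N)\le W^\star h(x_N)+\sum_i\sum_{S\subseteq N_i}\theta_{i,S}\big[h(x_S+y_i)-h(x_S+x_i)\big]. \tag{5}
$$

Take any instance of curvature at most $c$ and any allocation $a$, and write $o=a^{\rm opt}$. The curvature bound implies that

$$
V(X)=W(X)-(1-c)\sum_{x\in X}W(x) \tag{6}
$$

is a polymatroid. Let $\pi$ map $x_i$ to $a_i$ and $y_i$ to $o_i$, and define

$$
h(X)=V(\pi(X))+(1-c)\sum_{s\in X}W(\pi(s)).
$$

The function $X\mapsto V(\pi(X))$ is a polymatroid, and $h(s)=W(\pi(s))$. Hence $h\in\mathcal P_c$. Moreover, $h(X)=W(\pi(X))$ whenever $X$ contains at most one symbol of each agent. For the mechanism (3), inequality (5) therefore reads

$$
W(o)\le W^\star W(a)+\sum_i\big[U_i(o_i,a_{-i})-U_i(a)\big].
$$

The sum is nonpositive at a pure equilibrium, and nonpositive in expectation at a coarse correlated equilibrium. ∎

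### Proof of Theorem 2

*Upper bound.* With $\hat g$ and $z$ from Lemma 2, let

$$
h(x_S\cup y_T)=c\,\hat g(S)+(1-c)z(S)+z(T).
$$

Both $x_i$ and $y_i$ have marginal value $z_i$ over every subset of $x_{N_i}$, so (1) holds. Their marginal values over any set not containing them are at least $(1-c)z_i$, so $h\in\mathcal P_c$. Finally, $h(y_N)=\kappa$ and $h(x_N)\le c+(1-c)\kappa$. Lemma 1 gives the bound.

*Lower bound.* Let $a$ be any allocation, $o=a^{\rm opt}$, and $I=\{i:a_i\ne o_i\}$. Curvature and submodularity give

$$
W(o)+(1-c)\sum_{i\in I}W(a_i)\le W(o_N\cup a_N)\le W(a)+\sum_{i\in I}W(o_i\mid a_{N_i}).
$$

With $V$ as in (6), we have $U_i^{\rm mc}(a)=V(a_i\mid a_{N_i})+(1-c)W(a_i)$. Put $Z(a)=\sum_{i\in N}V(a_i\mid a_{N_i})$, a sum of non-negative terms. Then

$$
W(o)\le W(a)+Z(a)+\sum_{i\in N}\big[U_i^{\rm mc}(o_i,a_{-i})-U_i^{\rm mc}(a)\big]. \tag{7}
$$

Definition 2, applied to $S\mapsto V(a_S)$ after scaling, gives $Z(a)\le\kappa V(a_N)$. Submodularity gives $Z(a)\le\sum_iV(a_i)=c\sum_iW(a_i)$. Therefore

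$$
W(a)=V(a_N)+(1-c)\sum_iW(a_i)\ge\Big(\frac1\kappa+\frac{1-c}{c}\Big)Z(a).
$$

Substitute this bound on $Z(a)$ in (7). It shows that every pure or coarse correlated equilibrium has efficiency at least

$$
\frac{c+(1-c)\kappa}{\kappa+c}=1-c+\frac{c^2}{\kappa+c}.\qquad∎
$$

### Proof of Proposition 1

For a maximum independent set $I$, the polymatroid $g(S)=\min(|S\cap I|,1)$ shows that $\kappa\ge\alpha$. For a chain $Q$, submodularity and telescoping give $\sum_{i\in Q}g(i\mid N_i)\le g(Q)\le g(N)$. Summing over a fractional cover gives $\kappa\le\alpha^*$.

Let $D_1$ have $N_1=N_2=\emptyset$, $N_3=\{2\}$, $N_4=\{1,2\}$ and $N_5=\{1,3\}$. Its underlying graph is a five-cycle. For every polymatroid $g$, omitting set braces,

$$
\sum_ig(i\mid N_i)\le g(1)+g(23)+2g(N)-g(12)-g(13)\le2g(N).
$$

The last step uses $g(12)+g(13)\ge g(1)+g(123)\ge g(1)+g(23)$. Thus $\kappa(D_1)\le2$.

We amplify this gap by lexicographic products, as is done for index coding in [14]. Form $D_{k+1}$ by replacing each agent $i$ of $D_1$ with a copy $B_i$ of $D_k$. Each member of $B_i$ also observes all of $O_i=\bigcup_{j\in N_i}B_j$.

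Apply Definition 2 to the polymatroid $S\mapsto g(S\cup O_i)-g(O_i)$ on $B_i$. It shows that the members of $B_i$ contribute at most $\kappa(D_k)[g(B_i\cup O_i)-g(O_i)]$. The five brackets sum to at most $2g(N)$, by the bound for $D_1$. Hence $\kappa(D_k)\le2^k$.

The graph $D_k$ is acyclic, has an independent set of size $2^k$, and has no clique larger than $2^k$. Therefore $\kappa(D_k)=2^k$ and $\alpha^*(D_k)\ge5^k/2^k$. ∎

### Proof of Theorem 3

Put $b=b(D)$ and $R=3b+1$. For $J\subseteq N$, let $C_J=\bigcap_{j\in J}N_j$, with $C_\emptyset=N$. Define

$$
\varphi_J(S)=R-|J|+|S\setminus C_J|,\qquad
g(S)=\min\Big\{|S|,\ \min_{|J|\le b}\varphi_J(S)\Big\}.
$$

The function $g$ is integer-valued and non-decreasing. It satisfies $0\le g(S)\le|S|$ and $g(N)\le\varphi_\emptyset(N)=R$.

If $b<|J|\le2b+1$, then $|C_J|\le b$ by the definition of $b$. In that case $\varphi_J(S)\ge R-(2b+1)+|S|-b=|S|$. Hence

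$$
g(S)\le\varphi_J(S)\qquad\text{for all }S\text{ and all }|J|\le2b+1. \tag{8}
$$

*Submodularity.* Fix $S,T\subseteq N$. Up to symmetry there are three cases.

i) If $g(S)=|S|$ and $g(T)=|T|$, then $g(S\cup T)+g(S\cap T)\le|S|+|T|$.

ii) If $g(S)=|S|$ and $g(T)=\varphi_J(T)$ with $|J|\le b$, then

$$
g(S\cup T)+g(S\cap T)\le\varphi_J(T)+|S\setminus T|+|S\cap T|=g(T)+g(S).
$$

iii) Suppose $g(S)=\varphi_J(S)$ and $g(T)=\varphi_K(T)$ with $|J|,|K|\le b$. By (8), it suffices to show

$$
\varphi_{J\cap K}(S\cup T)+\varphi_{J\cup K}(S\cap T)\le\varphi_J(S)+\varphi_K(T).
$$

Since $|J\cap K|+|J\cup K|=|J|+|K|$, we need only compare how often each element is counted.

- An element of $S\setminus T$ is counted on the left only if it lies outside $C_{J\cap K}$. It then lies outside $C_J$ and is counted on the right. The same argument applies to $T\setminus S$.
- An element of $S\cap T$ that is counted twice on the left lies outside $C_{J\cap K}$, hence outside both $C_J$ and $C_K$. If it is counted once, it lies outside $C_{J\cup K}=C_J\cap C_K$, hence outside at least one of them.

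Thus $g$ is a matroid rank function.

*Marginal values.* We show that $g(N_i)\le g(N_i+i)-1$. This is clear if $g(N_i+i)=|N_i|+1$. Otherwise, $g(N_i+i)=\varphi_J(N_i+i)$ for some $|J|\le b$.

- If $i\in J$, then $i\notin C_J$, because $i\notin N_i$. So $g(N_i)\le\varphi_J(N_i)=\varphi_J(N_i+i)-1$.
- If $i\notin J$, note that $N_i\setminus C_{J+i}=N_i\setminus C_J$. By (8), $g(N_i)\le\varphi_{J+i}(N_i)=\varphi_J(N_i)-1\le\varphi_J(N_i+i)-1$.

Hence $g(i\mid N_i)=1$ for all $i$. Normalizing $g$ gives $\kappa\ge n/R$, and Theorem 2 completes the proof. ∎

### Proof of Corollary 1

i) Take $d_0\ge16$ and $s=\lceil2\ln d/q\rceil$. The two sides of a biclique are disjoint, so the symmetric graph satisfies

$$
\Pr[b\ge s]\le\binom ns^2(1-q)^{s^2}\le\Big[\Big(\frac{en}{s}\Big)^2e^{-qs}\Big]^s\le\Big(\frac{e}{2\ln d}\Big)^{2s}\le4^{-s}.
$$

This tends to zero, because $s\ge2n\ln d/d\ge4\ln(n/2)$. When $b<s$, we have $3b+1\le7\ln d/q$, and Theorem 3 gives $\kappa\ge d/(7\ln d)$. Orienting the graph cannot increase $b$.

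The failed links form the random graph $G(n,q)$. With probability tending to one, its chromatic number is at most $Cd/\ln d$ for $d_0\le d\le n/2$, where $d_0$ and $C$ are suitable constants [19], [20]. Each color class is a chain of $D$, also after any acyclic orientation. Proposition 1 gives the upper bound on $\kappa$.

For $k=\lceil2\ln n/\ln(1/q)\rceil+2$, we have

$$
\Pr[\alpha\ge k]\le\big(nq^{(k-1)/2}\big)^k\le q^{k/2}\le1/n .
$$

ii) Clearly $\alpha=1$. For $s=\lceil2\log_2n\rceil$, we have $\Pr[b\ge s]\le\binom ns^22^{-s^2}\le(s!)^{-2}$. Theorem 3 gives $\kappa=\Omega(n/\log n)$.

Any $m$ agents contain a chain of size at least $\log_2(m+1)$: pick an agent who observes at least half of the others and recurse on those it observes. Remove such chains until at most $\sqrt n$ agents remain, and cover the rest by singletons. This gives $\kappa\le\alpha^*=O(n/\log n)$.

In both parts, the claim on the price of anarchy follows from Theorem 2. ∎

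### Proof of Theorem 4

By (7) with $c=1$, a guarantee of $1/(\beta+1)$ follows once we show

$$
\sum_iW(a_i\mid a_{N_i})\le\beta\,W(a)\qquad\text{for every }a. \tag{9}
$$

On $\{0,\dots,n\}$, each $w_r$ is a non-negative combination of the functions $\min(j,\ell)$ with $\ell\in[n]$. By linearity it suffices to treat one resource with one such function. Let $S$ be the set of its users in $a$. Then $W(a)=\min(|S|,\ell)$, and the left side of (9) equals $|T|$, where

$$
T=\{i\in S:|N_i\cap S|<\ell\}.
$$

If $|S|\le\ell$, then $|T|\le W(a)$. Suppose instead that $|S|>\ell$, so $W(a)=\ell$. Each member of $T$ observes at most $\ell-1$ members of $T$. Every subgraph of the underlying undirected graph on $T$ therefore has average degree at most $2\ell-2$, so this graph can be colored with $2\ell-1$ colors.

If $D$ is symmetric or acyclic, greedy coloring (in a compatible order, in the acyclic case) uses at most $\ell$ colors. Each color class has at most $\alpha$ members. Hence (9) holds with $\beta=2\alpha$ in general, and with $\beta=\alpha$ if $D$ is symmetric, if $D$ is acyclic, or if $\ell=1$.

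For the last assertion, let $I$ be a maximum independent set. Apply Lemma 1 to the covering function $h(x_S\cup y_T)=\min(|S\cap I|,1)+|T\cap I|$. ∎

### Proof of Theorem 5

*Upper bound.* Take $\hat g$ and $z$ from Lemma 2, and let $M=\lceil\sqrt\kappa\rceil$. Agent $i$ has actions $x_i^1,\dots,x_i^{M-1},y_i$. Define

$$
W(X)=c\sum_{m<M}\hat g(\{i:x_i^m\in X\})+c\sum_{i:\,y_i\in X}z_i+(1-c)\sum_iz_i|X\cap\mathcal A_i|.
$$

This polymatroid has curvature at most $c$, and $W(y_N)=\kappa$. Name each agent's actions by an independent uniform permutation of $[M]$.

For $X\subseteq\mathcal A_i$ and $Y\subseteq a_{N_i}$, Lemma 2 gives $W(X\cup Y)=W(Y)+|X|z_i$. By induction along the order of play, the name chosen by agent $i$ depends only on the seed and on the permutations of earlier agents. Thus $a_i=y_i$ with probability $1/M$, and

$$
\mathbb E\,W(a)\le c(M-1+\kappa/M)+(1-c)\kappa\le2c\sqrt\kappa+(1-c)\kappa .
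$$

Some fixed naming satisfies the same bound.

*Lower bound.* Let $k=\lceil\sqrt n\rceil$. Agent $i$ builds a list of $k$ of its own actions, with repetitions allowed. Each entry maximizes the marginal value over the earlier entries. The agent then plays a uniformly random entry, independently of the others.

Let $B_i$ be the set of entries, $t_i$ the marginal value of the last entry, and $A=\mathbb E\,W(a)$. Greedy selection gives $W(B_i)\ge kt_i$ and $W(x\mid B_i)\le t_i$ for every $x\in\mathcal A_i$. Hence

$$
W(a^{\rm opt})\le W\Big(\bigcup_iB_i\Big)+\sum_it_i .
$$

Shifting all chosen list positions cyclically produces $k$ identically distributed allocations whose union is $\bigcup_iB_i$. By subadditivity, the first term is at most $kA$.

Relabel the agents so that $t_1\ge\dots\ge t_n$. Conditional on $X=\{a_1,\dots,a_{i-1}\}$, the expected marginal value of $a_i$ is at least

$$
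\frac{W(B_i\cup X)-W(X)}{k}\ge t_i-\frac{W(X)}k .
$$

Taking expectations and summing over $i\le k$ yields $A\ge\sum_{i\le k}t_i-A$. Thus $\sum_it_i\le2nA/k$, and $W(a^{\rm opt})\le(k+2n/k)A\le(3\sqrt n+1)A$. ∎

### Proof of Theorem 6

Fix an agent $i$ and the vectors it observes. For distinct $s,t\in\mathbb F_p^{3n}$, say that $s$ *beats* $t$ if the agent weakly prefers $s$ when its available measurements are $\{s,t\}$. In every pair, at least one vector beats the other.

Put $K=p^{n-1}$, and call a vector *weak* if it beats at most $K$ others. If there are $B$ weak vectors, counting the pairs among them gives $\binom B2\le BK$. Hence $B\le2K+1$.

Let $\Lambda:\mathbb F_p^r\to\mathbb F_p^{3n}$ be a uniformly random linear map, and set $x_i=\Lambda v_i$. By hypothesis, $x_i$ is uniform and independent of $(x_j)_{j\in N_i}$. Since $n(2K+1)<p^{3n}$, there is a map $\Lambda$ for which no $x_i$ is weak.

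Choose $y_1,\dots,y_n$ in turn, so that $x_i$ beats $y_i$ and $y_i\notin{\rm span}\{y_1,\dots,y_{i-1}\}$. This is possible because the span has at most $K$ elements. With available measurements $\{x_i,y_i\}$, the allocation $x$ is an equilibrium of welfare at most $r$, while $y$ has welfare $n$.

For the family of graphs, let the agents be the subsets of $[p^3]$ of size $p^2-1$. Thus $n\ge p^{p^2-1}$. Agents $I$ and $J$ observe each other if $|I\cap J|\not\equiv-1\pmod p$. Let $v_J$ list the indicators $\mathbf 1[T\subseteq J]$ for all $T\subseteq[p^3]$ with $|T|\le p-1$, so that $r\le p^{3p}$.

For fixed $I$, the function

$$
J\mapsto1-(|I\cap J|+1)^{p-1}\in\mathbb F_p
$$

is a polynomial of degree at most $p-1$ in the indicator vector of $J$, and hence a linear function of $v_J$. It equals one at $J=I$ and vanishes on the agents that $I$ observes. The hypothesis of the theorem therefore holds.

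Distinct members of an independent set have one of the $p-1$ intersection sizes $p-1,2p-1,\dots,p^2-p-1$. By the Ray-Chaudhuri–Wilson theorem [21], a uniform family of subsets of $[m]$ with at most $s$ pairwise intersection sizes has at most $\binom ms$ members, for $s\le m/2$. Hence $\alpha\le\binom{p^3}{p-1}\le p^{3p}$. Finally, $p^{3p}=n^{o(1)}$ as $p\to\infty$. ∎

## References

[1] D. Paccagnan, R. Chandan, and J. R. Marden, "Utility design for distributed resource allocation – Part I: Characterizing and optimizing the exact price of anarchy," *IEEE Trans. Autom. Control*, 2020.

[2] D. Paccagnan and J. R. Marden, "Utility design for distributed resource allocation – Part II: Applications to submodular, covering, and supermodular problems," arXiv:1807.01343.

[3] B. Gharesifard and S. L. Smith, "Distributed submodular maximization with limited information," arXiv:1706.04082.

[4] D. Grimsman, M. S. Ali, J. P. Hespanha, and J. R. Marden, "The impact of information in greedy submodular maximization," arXiv:1807.10639.

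[5] D. Grimsman, P. N. Brown, and J. R. Marden, "Valid utility games with information sharing constraints," *IEEE Conf. Decision and Control*, 2022.

[6] S. Dutta, B. Gharesifard, and S. L. Smith, "Submodular optimization with applications to decision and control," arXiv:2606.10192.

[7] V. Singh, W. Wesley, and J. R. Marden, "Optimal utility design with arbitrary information networks," 2025.

[8] V. Singh and P. N. Brown, "Deriving the pure price of anarchy for networked resource allocation games," arXiv:2609.12077.

[9] M. Conforti and G. Cornuéjols, "Submodular set functions, matroids and the greedy algorithm," *Discrete Appl. Math.*, 1984.

[10] T. Roughgarden, "Intrinsic robustness of the price of anarchy," *J. ACM*, 2015.

[11] A. Vetta, "Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions," *FOCS*, 2002.

[12] Y. Filmus and J. Ward, "Monotone submodular maximization over a matroid via non-oblivious local search," *SIAM J. Comput.*, 2014.

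[13] M.-F. Balcan and N. J. A. Harvey, "Submodular functions: Learnability, structure, and optimization," *SIAM J. Comput.*, 2018.

[14] A. Blasiak, R. Kleinberg, and E. Lubetzky, "Lexicographic products and the power of non-linear network coding," *FOCS*, 2011.

[15] A. Golovnev, O. Regev, and O. Weinstein, "The minrank of random graphs," *IEEE Trans. Inf. Theory*, 2018.

[16] K. Fujii, "The power of mediators: Price of anarchy and stability in Bayesian games with submodular social welfare," arXiv:2506.02655.

[17] P. Frankl and R. M. Wilson, "Intersection theorems with geometric consequences," *Combinatorica*, 1981.

[18] E. Lubetzky and U. Stav, "Nonlinear index coding outperforming the linear optimum," *IEEE Trans. Inf. Theory*, 2009.

[19] B. Bollobás, "The chromatic number of random graphs," *Combinatorica*, 1988.

[20] T. Łuczak, "The chromatic number of random graphs," *Combinatorica*, 1991.

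[21] D. K. Ray-Chaudhuri and R. M. Wilson, "On $t$-designs," *Osaka J. Math.*, 1975.
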